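\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\def\PP{\mathbf{P}}
\def\CC{\mathbb{C}}
\def\OO{\mathcal{O}}
\def\cA{\mathcal{A}}
\def\cI{\mathcal{I}}
\def\cM{\mathcal{M}}
\def\cN{\mathcal{N}}
\def\cP{\mathcal{P}}
\def\cR{\mathcal{R}}
\def\rr{\overline{\mathcal{R}}}
\def\sHom{\mathcal{H}om}
\def\sExt{\mathcal{E}xt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Pentagonal curves and the uniruledness of $\rr_9$]
{Pentagonal curves and the uniruledness of the Prym moduli space of genus $9$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Farkas and Verra that $\rr_9$ is uniruled. It rests on a $2\times 2$ determinant attached to a pentagonal Prym curve and requires no information about the singular members of a pencil.
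\end{abstract}

\maketitle

A Prym curve is a pair $[C,\eta]$ consisting of a smooth complex projective curve and a line bundle of order $2$ on it. Prym curves of genus $g$ have an irreducible moduli space $\cR_g$, whose compactification by stable Prym curves is denoted by $\rr_g$. This variety is unirational for $g\leq 7$ and uniruled for $g=8$, see \cite{FV1} and the references given there. At the other end, it is of general type for $g\geq 13$, $g\neq 16$, by \cite{FL, Br, FJP}. The purpose of this note is to give a simpler proof of the main result of \cite{FV2}.

\begin{theorem}[Farkas--Verra]\label{thm:main}
The variety $\rr_9$ is uniruled.
\end{theorem}

Farkas and Verra use pencils of $12$-nodal plane octics to sweep out a divisor in $\rr_9$. They show that the pencils have degree $-1$ on the canonical class and non-negative degree on the divisor, and they conclude with \cite{BDPP}. The first statement requires control of all singular members of a pencil. The second is deduced from a study of Lazarsfeld--Mukai bundles on Nikulin surfaces, combined with test curves in $\rr_9$. We know of no other proof in the literature.

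\vskip 4pt

We keep their idea of sweeping out a divisor, but apply it to the \emph{pentagonal divisor}
$$\cP_9:=\bigl\{[C,\eta]\in \cR_9: W^1_5(C)\neq \emptyset\bigr\}.$$
It is pulled back from $\cM_9$, so its class is known. On the open set $\cR_9^{\circ}$ where $C$ has no non-trivial automorphisms, the formulas of Harris and Mumford \cite{HM} give
\begin{equation}\label{eq:classes}
K_{\cR_9^{\circ}}=13\lambda \quad \mbox{ and } \quad [\cP_9]=36\lambda,
\end{equation}
where $\lambda$ is the Hodge class. Let $X$ be a resolution of the Satake compactification of $\cR_9$, see Section \ref{sec:pent}. We show that pluricanonical forms on $X$ must vanish to high order along $\cP_9$.

\begin{theorem}\label{thm:vanishing}
There is a constant $c$ with the following property. If $m,n$ are positive integers and $n\lambda$ is Cartier, then every section of $mK_X+n\lambda$ vanishes to order at least $(m-cn)/2$ along each component of $\cP_9$.
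\end{theorem}

Since $36/2>13$, the class $K_X$ cannot be pseudo-effective, and Theorem \ref{thm:main} follows.

\vskip 4pt

Let us describe the rational curves behind Theorem \ref{thm:vanishing}. A general pentagonal curve $C$ of genus $9$ is embedded in a smooth quadric $Q\subseteq \PP^4$ by the residual $L$ of its pencil of degree $5$, and $H^0(\OO_Q(2))\cong H^0(L^2)$. For any $\eta$, choose independent sections $s_1,s_2$ of $L\otimes \eta$ and extend the products $s_is_j$ to quadrics $q_{ij}$. Then $C$ lies on the canonical surface
$$S=\bigl\{q_{11}q_{22}-q_{12}^2=0\bigr\}\subseteq Q.$$
It moves there in a net, and the shape of the equation makes $\eta$ move along with it. We push a pencil in this net out of $\cP_9$ by performing a Schiffer variation on its smooth members at a base point. This thickens the pencil in a normal direction of degree $-2$, which accounts for the factor $1/2$ in Theorem \ref{thm:vanishing}. Pluricanonical forms pull back under meromorphic maps, so the singular members need not be examined, and $S$ only has to be smooth at one point of $C$. No result of \cite{FV2} is used. As in that paper, we do not exhibit a rational curve through a general point of $\cR_9$.

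\vskip 4pt

Several ingredients come from earlier work. Bruno and Verra \cite{BV} moved a curve of genus $15$ in a net on a canonical surface by embedding it with the residual of a pencil. Farkas and Verra \cite{FV3} exploit the spare parameter of that net to prove that $\cM_{16}$ is uniruled; their argument also forces a uniruled divisor into the fixed part of small perturbations of the canonical class. The determinant defining $S$ imitates the classical equation of a plane quartic with a point of order $2$. For such determinants and even sets of nodes see \cite{Ca}, and \cite{Ku} for surfaces of type $(2,4)$. Linear systems on singular surfaces are handled as in \cite{Ha}, and Schiffer variations are classical \cite{SS}.

\section{The pentagonal divisor on $\cR_9$}\label{sec:pent}

We first fix a projective model of $\cR_9$, then describe the curves parametrized by $\cP_9$.

\vskip 4pt

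It is proved in \cite{HM} that the locus of automorphism-free curves in $\cM_g$ has canonical class $13\lambda$, and that for $g=2k-1$ the reduced divisor of curves with a $\mathfrak g^1_k$ has class
$$6(k+1)\frac{(2k-4)!}{k!\,(k-2)!}\,\lambda$$
in its rational Picard group. Taking $k=5$ and pulling back to the \'etale cover $\cR_9^{\circ}$ gives (\ref{eq:classes}).

Let $\cA_9^*$ be the Satake compactification of $\cA_9$, and let $\cR_9^*$ be the normalization, in the function field of $\cR_9$, of the closure of the Jacobian locus in $\cA_9^*$. This projective variety contains $\cR_9$ as an open subset, the complement of $\cR_9^{\circ}$ has codimension at least $2$, and $\lambda$ is an ample $\mathbb Q$-Cartier class. Multiples $n\lambda$ are always taken to be Cartier on $\cR_9^*$. We fix a projective resolution $X\rightarrow \cR_9^*$ which is an isomorphism over $\cR_9^{\circ}$.

We shall use Borel's extension theorem \cite[Theorem A]{Bo}: if $\Delta$ is a disc, any holomorphic map from $\Delta^*\times \Delta^r$ to the quotient of a bounded symmetric domain by a torsion-free arithmetic group extends to a holomorphic map from $\Delta^{r+1}$ to the Satake--Baily--Borel compactification.

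\begin{lemma}\label{lem:borel}
The moduli map of a holomorphic family of smooth Prym curves of genus $9$ over $\Delta^*\times \Delta^r$ extends to a holomorphic map $\Delta^{r+1}\rightarrow \cR_9^*$.
\end{lemma}
\begin{proof}
After extracting a root of the first coordinate, the family carries a level $3$ structure. By Borel's theorem the period map to $\cA_9^*$ extends, and the extension descends to $\Delta^{r+1}$. Since $\cR_9^*\rightarrow \cA_9^*$ is finite, the moduli map is then locally bounded in affine charts of $\cR_9^*$, and Riemann's extension theorem applies.
\end{proof}

\subsection{Pentagonal curves on a quadric threefold}
The following is the only statement that we verify on an example. It does not involve $\eta$.

\begin{lemma}\label{lem:quadric}
A general pentagonal curve $C$ of genus $9$ has a base point free complete pencil $|A|$ of degree $5$ such that $L:=\omega_C\otimes A^{\vee}$ embeds $C$ in $\PP^4$. The image, of degree $11$, lies on a unique quadric $Q$, and $Q$ is smooth.
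\end{lemma}
\begin{proof}
These conditions are open on the irreducible Hurwitz space of covers of $\PP^1$ of degree $5$ and genus $9$, so one example suffices. An elliptic normal quintic $E\subseteq \PP^4$ is cut out by quadrics. By Bertini's theorem it lies on a smooth quadric $Q$ and on a smooth cubic section $Y$ of $Q$. Let $H$ be the hyperplane class of the $K3$ surface $Y$. A smooth curve $C\in |H+E|$ has $C^2=16$, hence genus $9$. The bundle $A:=\OO_C(E)$ is globally generated of degree $5$, with residual $L=\OO_C(H)$. Since $E-C\sim -H$, we have $h^0(A)=h^0(\OO_Y(E))=2$, and so $h^0(L)=5$. Finally $2H-C\sim H-E$ is not effective. Hence $C$ is non-degenerate and $Q$ is the only quadric containing it.
\end{proof}

From now on $C\subseteq Q$ is as in Lemma \ref{lem:quadric}, and $a_0,a_1$ is a basis of $H^0(A)$. Restriction gives an isomorphism
\begin{equation}\label{eq:restriction}
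H^0\bigl(Q,\OO_Q(2)\bigr)\cong H^0(C,L^2),
\end{equation}
for it is injective and both spaces have dimension $14$.

\begin{lemma}\label{lem:fields}
One has $H^0\bigl(C,T_{Q}|_C\otimes A^{\vee}\bigr)=0$.
\end{lemma}
\begin{proof}
Two independent sections $r_0,r_1$ of $L\otimes A^{\vee}$ would give a quadric $\det(a_ir_j)$ of rank $3$ or $4$ containing $C$. Thus $h^0(L\otimes A^{\vee})\leq 1$. By the base point free pencil trick, the maps
$$H^0(A)\otimes H^0(L)\rightarrow H^0(\omega_C) \quad \mbox{ and } \quad H^0(A)\otimes H^0(\omega_C)\rightarrow H^0(\omega_C\otimes A)$$
have ranks at least $10-1=9$ and $18-5=13$, so both are surjective. Therefore $H^0(L)\otimes H^0(A^2)\rightarrow H^0(\omega_C\otimes A)$ is surjective. By Serre duality, the first map of the Euler sequence
$$0\longrightarrow A^{\vee}\longrightarrow H^0(L)^{\vee}\otimes L\otimes A^{\vee}\longrightarrow T_{\PP^4}|_C\otimes A^{\vee}\longrightarrow 0$$
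is injective on $H^1$. Every non-zero section of $T_{\PP^4}|_C\otimes A^{\vee}$ thus has the form $r\,\partial_e$, with $r\in H^0(L\otimes A^{\vee})$ and $e\in H^0(L)^{\vee}$. It is tangent to $Q$ only if the linear form $\partial_eQ$ vanishes on $C$. This is impossible, since $Q$ is smooth and $C$ is non-degenerate.
\end{proof}

\section{Canonical surfaces and the divisor $\cP_9$}\label{sec:surfaces}

In this section $\eta$ is an \emph{arbitrary} line bundle of order $2$ on $C$. We construct rational curves in $\cP_9$ through $[C,\eta]$ and show that their tangent direction varies.

\vskip 4pt

Since $\chi(L\otimes \eta)=3$, we may fix a $3$-dimensional subspace $W\subseteq H^0(L\otimes \eta)$. By (\ref{eq:restriction}), multiplication of sections defines a symmetric bilinear map $q\colon W\times W\rightarrow H^0(\OO_Q(2))$. For a non-zero vector $w=s_1\wedge s_2\in \bigwedge^2W$, we write $q_{ij}:=q(s_i,s_j)$ and set
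$$F_w:=q_{11}q_{22}-q_{12}^2\in H^0\bigl(Q,\OO_Q(4)\bigr).$$
This Gram determinant vanishes on $C$ and is a homogeneous quadratic function of $w$.

\begin{lemma}\label{lem:surface}
For every $w\neq 0$ one has $F_w\neq 0$, and the surface $S:=\{F_w=0\}\subseteq Q$ is smooth at a general point of $C$.
\end{lemma}
\begin{proof}
The homogeneous coordinate ring of $Q$ is factorial, and $q_{11},q_{22}$ are not proportional. If $F_w=0$, then $q_{11}$ must therefore be the square of a linear form. This gives $\mathrm{div}(s_1)\in |L|$, although $\eta$ is non-trivial.

No non-zero form of degree at most $2$ on $Q$ vanishes on $C$. Hence near a general point of $C$, the surface $S$ agrees with an integral surface cut out on $Q$ by a form of degree $d\in \{3,4\}$. A general hyperplane section of the latter is an integral curve of arithmetic genus $(d-1)^2\leq 9$. It cannot be singular at all of its $11$ points on $C$.
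\end{proof}

\subsection{Pencils of Prym curves}
Let $\cI\subseteq \OO_S$ be the ideal of $C$ and let $N:=N_{C/Q}$. By adjunction $\det N\cong A(4)$, so that
$$\sExt^1_S(\OO_C,\OO_S)\cong \sExt^2_Q\bigl(\OO_C,\OO_Q(-4)\bigr)\cong (\det N)(-4)\cong A.$$
Dualizing the inclusion $\iota\colon \cI\rightarrow \OO_S$, we obtain an exact sequence
$$0\longrightarrow \OO_S\longrightarrow \sHom(\cI,\OO_S)\longrightarrow A\longrightarrow 0.$$
Where $S$ is smooth, the middle term is just $\OO_S(C)$. Since $H^1(\OO_S)=0$, any section $a\in H^0(A)$ lifts to a map $\varphi\colon \cI\rightarrow \OO_S$. For $t\in \CC$, let $C_t\subseteq S$ be the subscheme with ideal $(\iota+t\varphi)(\cI)$.

Outside a finite set of non-zero values of $t$, the map $\iota+t\varphi$ is an isomorphism at the generic points of $S$, hence injective. There the family $\{C_t\}$ is flat, and the ideal of $C_t$ is isomorphic to $\cI$. After discarding finitely many further non-zero values, $C_t$ is a smooth, connected, non-degenerate curve of genus $9$ and degree $11$ on which $q_{11}$ does not vanish identically. We call the remaining values of $t$ \emph{good}. For these, $C_t$ is pentagonal, since $h^0(\omega_{C_t}(-1))\geq 2$ by Riemann--Roch.

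\begin{lemma}\label{lem:prym}
The bundle $\eta$ extends to a family of bundles $\eta_t$ of order $2$ on the curves $C_t$, where $t$ runs through all good values.
\end{lemma}
\begin{proof}
We claim that the divisor of $q_{11}$ on $C_t$ is of the form $2D_t$. The three quadrics $q_{ij}$ can vanish simultaneously only at singular points of $S$. So near a zero of $q_{11}$ at which $S$ is smooth, we have $q_{11}=q_{12}^2/q_{22}$ with $q_{22}$ invertible, and the order of vanishing on $C_t$ is even.

At a point of $C_t\setminus C$ the ideal of the smooth curve $C_t$ is isomorphic to $\cI$, hence invertible, so $S$ is smooth there. Zeros of odd order can therefore occur only in the finite set $C\cap \mathrm{Sing}(S)$, which does not depend on $t$. For small $t$, the total number of zeros near a point of this set is even, because $q_{11}|_C=s_1^2$. The order at the point itself is then even too. This proves the claim for small $t$.

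Doubling divisors is a closed embedding of relative symmetric products. The claim thus holds for all good $t$, and the divisors $D_t$ form an algebraic family. Set $\eta_t:=\OO_{C_t}(D_t)\otimes \OO_{C_t}(-1)$. This is a connected family of $2$-torsion bundles with $\eta_0=\eta$, so none of them is trivial.
\end{proof}

We next compute the tangent vector of the curve $t\mapsto [C_t,\eta_t]$ at $t=0$. Write locally $C=\{y_1=y_2=0\}\subseteq Q$ and $F_w=\alpha_1y_1+\alpha_2y_2$. The corresponding local generator of $A$ lifts, up to sign, to the map $\cI\rightarrow \OO_S$ sending $(y_1,y_2)$ to $(\alpha_2,-\alpha_1)$. The normal vector field of $\{C_t\}$ is therefore $\nu_w(a)\in H^0(N)$, where
$$\nu_w:=dF_w\in H^0\bigl(N^{\vee}(4)\bigr)\cong \mathrm{Hom}(A,N).$$
Note that $\nu_w\neq 0$ by Lemma \ref{lem:surface}. The tangent vector in question is the image
$$\kappa(w,a)\in H^1(C,T_C)$$
of $\nu_w(a)$ under the coboundary map of the sequence $0\rightarrow T_C\rightarrow T_Q|_C\rightarrow N\rightarrow 0$. It is quadratic in $w$ and linear in $a$.

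\begin{lemma}\label{lem:directions}
The vectors $\kappa(w,a)$ span a space of dimension at least $2$.
\end{lemma}
\begin{proof}
Otherwise $\kappa(w,a_0)$ and $\kappa(w,a_1)$ can be regarded as two scalar quadratic forms on $\bigwedge^2W\cong \CC^3$, so they have a common zero $w\neq 0$. Then each $\nu_w(a_i)$ lifts to a section $\xi_i$ of $T_Q|_C$, and
$$a_1\xi_0-a_0\xi_1\in H^0(T_C\otimes A)=0.$$
As $a_0$ and $a_1$ have no common zero, $\xi_i=a_i\xi$ for some $\xi\in H^0(T_Q|_C\otimes A^{\vee})$. Lemma \ref{lem:fields} gives $\xi=0$. Hence $\nu_w=0$, a contradiction.
\end{proof}

\section{The vanishing of pluricanonical forms along $\cP_9$}\label{sec:vanishing}

We fix a component $D$ of $\cP_9$, so that $\dim D=23$. We sweep out $D$ with the pencils of Section \ref{sec:surfaces}, thicken this family in the normal direction, and pull back forms from $X$.

\subsection{A sweeping family of pencils}
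Let $x=[C,\eta]$ be a general point of $D$. It lies in $\cR_9^{\circ}$, it is a smooth point of $\cP_9$, and $C$ is a general pentagonal curve. The conormal line of $D$ at $x$ is spanned by a quadratic differential $\theta\in H^0(\omega_C^2)$. Choose $(w,a)$ general and let $p\in C$ be a zero of $a$. Since $|A|$ is base point free, $p$ is a general point of $C$. In particular,
\begin{equation}\label{eq:point}
p \mbox{ is a simple zero of } a, \qquad S \mbox{ is smooth at } p, \qquad \theta(p)\neq 0.
\end{equation}
All our choices are algebraic. They can thus be made holomorphically as $x$ varies in a small open subset of $D$ and $(w,a)$ in a small open subset of $\CC^3\times \CC^2$.

By Lemma \ref{lem:directions} we can let $(w,a)$ move in a disc $\Delta$, with coordinate $\gamma$, in such a way that $\kappa$ and $\partial \kappa/\partial \gamma$ are independent vectors of $T_xD$. We let $x$ move in a $21$-dimensional polydisc $U\subseteq D$ transverse to the plane they span. This gives a family of pencils parametrized by $B:=U\times \Delta$. Set $Z:=\PP^1\times B$ and let $Z^{\circ}\subseteq Z$ be the set of good values. Its complement is a closed analytic subset disjoint from $\{0\}\times B$. After replacing $B$ by a small polydisc around a general point, this complement is a finite union of disjoint sections of $Z\rightarrow B$.

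In local coordinates on $D$, the moduli map $h\colon Z^{\circ}\rightarrow D$ has the form
$$h(t,x,\gamma)=x+t\,\kappa(x,\gamma)+O(t^2).$$
Consequently, near $\{0\}\times B$ its Jacobian determinant satisfies
\begin{equation}\label{eq:jacobian}
\mathrm{Jac}(h)=t\cdot (\mbox{unit}).
\end{equation}

\subsection{Schiffer variations at a base point}
Let $u$ be a local equation of $C$ on $S$ at $p$, and put $v:=\varphi(u)$. By (\ref{eq:point}), the functions $u,v$ are coordinates on $S$ centred at $p$. After multiplying them by a common constant and shrinking $B$, they identify a neighbourhood of $p$ with the unit ball of $\CC^2$, holomorphically in $b\in B$. Inside this ball, $C_t$ coincides with the line $\ell_t:=\{u+tv=0\}$.

For $\epsilon\in \ell_t^{\otimes 2}$ with $|\epsilon|<\frac{1}{4}$, the map
$$z\longmapsto z+\frac{\epsilon}{z}$$
takes the annulus $\{z\in \ell_t:\frac{1}{2}<|z|<1\}$ biholomorphically onto the region between two ellipses in $\ell_t$. For good $t$, remove the disc $\{|z|\leq \frac{1}{2}\}$ from $C_t$ and use this map to glue in the interior of the outer ellipse. The result is a smooth curve $C_{t,\epsilon}$ of genus $9$, with $C_{t,0}=C_t$.

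The lines $\ell_t^{\otimes 2}$ are the fibres of $\OO_{\PP^1}(-2)$. We therefore introduce the $24$-dimensional manifold
$$\cN:=\bigl\{\epsilon \in \OO_{\PP^1}(-2): |\epsilon|<\tfrac{1}{4}\bigr\}\times B,$$
which contains $Z$ as the divisor $\{\epsilon=0\}$. Each curve $R=\PP^1\times \{b\}\subseteq Z$ satisfies
\begin{equation}\label{eq:numbers}
R\cdot Z=-2 \quad \mbox{ and } \quad R\cdot K_{\cN}=0.
\end{equation}
The curves $C_{t,\epsilon}$ form a holomorphic family over the part $\cN^{\circ}$ of $\cN$ lying above $Z^{\circ}$. Since $\cN^{\circ}$ deformation retracts onto $Z^{\circ}$, the $2$-torsion points $\eta_t$ extend over $\cN^{\circ}$. By Lemma \ref{lem:borel}, the moduli map extends to a holomorphic map
$$\Phi\colon \cN\longrightarrow \cR_9^*, \qquad \Phi|_{Z^{\circ}}=h.$$

At $t=\epsilon=0$, the Kodaira--Spencer class of $\partial/\partial \epsilon$ is represented by the cocycle $z^{-1}\partial/\partial z$. Its residue pairing with $\theta$ is a non-zero multiple of $\theta(p)$, so it is transverse to $D$. If $f$ is a local equation of $D$, we conclude from this and from (\ref{eq:jacobian}) that near $\{t=\epsilon=0\}$
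\begin{equation}\label{eq:local}
f\circ \Phi=\epsilon\cdot (\mbox{unit}) \quad \mbox{ and } \quad \mathrm{Jac}(\Phi)|_Z=t\cdot (\mbox{unit}).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:vanishing}]
Let $\sigma$ be a non-zero section of $mK_X+n\lambda$, vanishing to order exactly $k$ along $D$. The map $\Phi$ lifts to a meromorphic map $\cN\dashrightarrow X$, which is holomorphic outside a set of codimension at least $2$. By Hartogs' theorem, $\Phi^*\sigma$ is a holomorphic section of $mK_{\cN}+\Phi^*(n\lambda)$ on the whole of $\cN$.

Write the local coefficient of $\sigma$ as $f^kg$, with $g|_D\neq 0$. By (\ref{eq:local}), near a point with $t=\epsilon=0$ the coefficient of $\Phi^*\sigma$ equals, up to a unit,
$$\epsilon^k\cdot (g\circ \Phi)\cdot \mathrm{Jac}(\Phi)^m.$$
The restriction to $Z$ of the product of the last two factors is divisible by $t^m$. It is not identically zero, because $h$ is generically a local isomorphism. Hence
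$$\mathrm{div}(\Phi^*\sigma)=kZ+M,$$
where $M$ is effective and does not contain $Z$. For general $b$, the curve $R=\PP^1\times\{b\}$ is not contained in $M$ and meets it with multiplicity at least $m$ at $t=0$. Now (\ref{eq:numbers}) yields
$$n\,(R\cdot \Phi^*\lambda)=-2k+R\cdot M\geq m-2k.$$
The number $R\cdot \Phi^*\lambda$ is independent of $b$, $m$, $n$ and $\sigma$. We take $c$ to be its maximum over the finitely many components $D$ of $\cP_9$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $mK_X+n\lambda$ has a non-zero section $\sigma$, where $m,n>0$. A general complete intersection curve $\Gamma\subseteq \cR_9^*$ lies in $\cR_9^{\circ}$, is not contained in $\mathrm{div}(\sigma)\cup \cP_9$, and has $\Gamma\cdot \lambda>0$. Intersecting it with $\mathrm{div}(\sigma)$ and using (\ref{eq:classes}) and Theorem \ref{thm:vanishing}, we find
$$13m+n\geq 36\cdot \frac{m-cn}{2}, \quad \mbox{ that is, } \quad (18c+1)\,n\geq 5m.$$
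If $K_X$ were pseudo-effective, then $K_X+\delta\lambda$ would be big for every rational $\delta>0$, since $\lambda$ is big. The ratio $n/m$ could then be taken arbitrarily small, contradicting this inequality. By \cite[Corollary 0.3]{BDPP}, a smooth complex projective variety whose canonical class is not pseudo-effective is uniruled. Thus $X$ is uniruled, and so is the birational variety $\rr_9$.
\end{proof}

\begin{thebibliography}{BDPP}

\bibitem[Bo]{Bo} A. Borel, \emph{Some metric properties of arithmetic quotients of symmetric spaces and an extension theorem}, J. Differential Geometry \textbf{6} (1972), 543--560.

\bibitem[BDPP]{BDPP} S. Boucksom, J.-P. Demailly, M. P\u{a}un and T. Peternell, \emph{The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension}, J. Algebraic Geometry \textbf{22} (2013), 201--248.

\bibitem[BV]{BV} A. Bruno and A. Verra, \emph{$\cM_{15}$ is rationally connected}, in: Projective varieties with unexpected properties, de Gruyter, 2005, 51--65.

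\bibitem[Br]{Br} G. Bruns, \emph{$\rr_{15}$ is of general type}, Algebra \& Number Theory \textbf{10} (2016), 1949--1964.

\bibitem[Ca]{Ca} F. Catanese, \emph{Babbage's conjecture, contact of surfaces, symmetric determinantal varieties and applications}, Inventiones Math. \textbf{63} (1981), 433--465.

\bibitem[FJP]{FJP} G. Farkas, D. Jensen and S. Payne, \emph{The non-abelian Brill--Noether divisor on $\overline{\cM}_{13}$ and the Kodaira dimension of $\rr_{13}$}, Geometry \& Topology \textbf{28} (2024), 803--866.

\bibitem[FL]{FL} G. Farkas and K. Ludwig, \emph{The Kodaira dimension of the moduli space of Prym varieties}, J. European Math. Society \textbf{12} (2010), 755--795.

\bibitem[FV1]{FV1} G. Farkas and A. Verra, \emph{Prym varieties and moduli of polarized Nikulin surfaces}, Advances in Math. \textbf{290} (2016), 314--328.

\bibitem[FV2]{FV2} G. Farkas and A. Verra, \emph{The uniruledness of the Prym moduli space of genus $9$}, Advances in Math. (2024), arXiv:2310.09084.

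\bibitem[FV3]{FV3} G. Farkas and A. Verra, \emph{The moduli space of curves of genus $16$ is uniruled}, arXiv:2610.12364.

\bibitem[HM]{HM} J. Harris and D. Mumford, \emph{On the Kodaira dimension of the moduli space of curves}, Inventiones Math. \textbf{67} (1982), 23--88.

\bibitem[Ha]{Ha} R. Hartshorne, \emph{Generalized divisors on Gorenstein schemes}, $K$-Theory \textbf{8} (1994), 287--339.

\bibitem[Ku]{Ku} A. Kuznetsova, \emph{Double covers of smooth quadric threefolds with Artin--Mumford obstructions to rationality}, arXiv:2304.09955.

\bibitem[SS]{SS} M. Schiffer and D. C. Spencer, \emph{Functionals of finite Riemann surfaces}, Princeton University Press, 1954.

\end{thebibliography}

\end{document}
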